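\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Odd cycle systems containing a given partial system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial $k$-cycle system of order $u$ is a set of edge-disjoint $k$-cycles on $u$ vertices. For odd $k$, some partial systems can be embedded in a larger $k$-cycle system of order $v$ only if $v\ge \frac{k+1}{k-1}u+1$. It has been conjectured that this bound is sufficient when $k=5$, but for every odd $k\ge5$ the known general bounds exceed $2u$. We prove that, for each odd $k\ge 5$, the bound is sufficient for all large admissible $v$. In particular, the conjecture holds with at most finitely many exceptions.
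\end{abstract}

\section{Preliminaries}

A \emph{$k$-cycle decomposition} of a graph is a partition of its edges into cycles of length $k$. A \emph{$k$-cycle system} of order $v$ is such a decomposition of $K_v$. A \emph{partial $k$-cycle system} of order $u$ is any set of edge-disjoint $k$-cycles in $K_u$, and the edges that it does not use form its \emph{leave}. It is \emph{embedded} in a system if all of its cycles belong to that system.

For example, the translates of $(0,1,10,2,7)$ modulo $11$ form a $5$-cycle system of order $11$. The cycles $(0,1,10,2,7)$ and $(1,2,0,3,8)$ form a partial system of order $7$ embedded in it.

An order $v$ is \emph{admissible} if $v$ is odd and $k$ divides $\binom v2$. A $k$-cycle system of order $v\ge k$ exists exactly when $v$ is admissible \cite{AG,Sajna}.

Suppose that $k$ is odd and a complete system of order $u$ is embedded in one of order $v=u+w$, with $w>0$. Every new cycle has an edge joining two new vertices, so $uw\le(k-1)\binom w2$. That is,
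\begin{equation}\label{eq:bound}
v\ge \frac{k+1}{k-1}\,u+1.
\end{equation}
For embeddings of complete systems, Bryant and Rodger \cite{BR} settled the case $k=5$, and Horsley and Hoyte \cite{HH} settled all but finitely many cases for each odd $k$.

Partial systems are harder, because the leave can be almost any graph. Bryant and Horsley \cite{BH} proved Lindner's conjecture that \eqref{eq:bound} suffices when $k=3$. For longer odd cycles, Lindner and Rodger \cite{LR} found embeddings of order $k(2u+1)$, and the following results came later.

\begin{theorem}[\cite{HP}]
For odd $k$, every partial $k$-cycle system of order $u$ can be embedded in a $k$-cycle system of each admissible order $v\ge k(2u+1)+(k-1)/2$.
\end{theorem}

\begin{theorem}[\cite{MM}]
Every partial $5$-cycle system of order $u\ge255$ can be embedded in a $5$-cycle system of some order $v\le(9u+146)/4$.
\end{theorem}

Minimum degree conditions for cycle decompositions also give embeddings. For large $u$, the main result of \cite{BDHMM} gives all admissible $v\ge(\frac{2k-4}{k-3}+o(1))u$; see \cite{GH} for later work on long cycles. This approach cannot go below $2u$, since the degree threshold for odd cycles exceeds $1/2$. To our knowledge, the following conjecture has remained open even asymptotically.

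\begin{conjecture}[see \cite{MM}]\label{conj}
Every partial $5$-cycle system of order $u$ can be embedded in a $5$-cycle system of each admissible order $v\ge 3u/2+1$.
\end{conjecture}

We prove in Theorem~\ref{thm:main} that \eqref{eq:bound} suffices for every odd $k\ge5$ and all admissible $v\ge v_0(k)$. The finitely many orders below $v_0(k)$ are not settled here.

The method is adapted from the work of Kemp and Lefevre \cite{KL,KL2} on latin squares with disjoint subsquares. They set the subsquares aside, assemble an outline of the rest from a circulant construction and sums of frequency arrays, and lift it by Hilton's theorem \cite{Hilton}. We treat the new vertices in a similar way, after dividing them into holes. Lifting depends on edge-colouring a bipartite graph. For latin squares that graph is automatically bipartite, while for cycle systems we arrange this by giving signs to the vertices.

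We use two standard results.

\begin{theorem}[\cite{deWerra}]\label{thm:dw}
For every $c\ge1$, the edges of a bipartite multigraph can be coloured with $c$ colours so that, at each vertex and also in the whole graph, the numbers of edges of any two colours differ by at most one.
\end{theorem}

\begin{theorem}[\cite{McD}]\label{thm:mcd}
Let $X$ be a function of independent random variables, and suppose that changing the $j$th variable changes $X$ by at most $c_j$. Then $\Pr(|X-\mathbb EX|\ge t)\le2\exp(-2t^2/\sum_j c_j^2)$.
\end{theorem}

From now on $k=2m+1\ge5$ is fixed. We write $[g]=\{1,\dots,g\}$, and $|H|$ for the number of edges of a graph or path $H$. Given a graph $L$ on $V$ and a disjoint set $W$, the graph $L\vee K_W$ is obtained from $L$ by joining each vertex of $W$ to every other vertex. We put $n=|V|$ and $w=|W|$.

\begin{definition}
A \emph{layout} of $L\vee K_W$ consists of
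\begin{enumerate}
\item a partition of $W$ into \emph{holes} $W_1,\dots,W_g$;
\item disjoint sets $O_1,\dots,O_g\subseteq V$, where the vertices of $O_i$ are said to \emph{own} $W_i$;
\item a \emph{sign vector} $s(y)=(s_1(y),\dots,s_g(y))\in\{0,1\}^g$ for each $y\in V\cup W$.
\end{enumerate}
For $\sigma\in\{0,1\}^g$, the \emph{block} $(i,\sigma)$ is the set of vertices in $W_i$ with sign vector $\sigma$. We give the block this sign vector too.
\end{definition}

Let $G_0$ be obtained from $L\vee K_W$ by deleting the edges of $L$ and, for each $i$, the edges inside $W_i$ and those between $O_i$ and $W_i$. The \emph{reduction} $\Gamma$ is the multigraph obtained from $G_0$ by amalgamating each block into one vertex. Thus $x\in V$ is joined by $|a|$ edges to each block $a$ in a hole that $x$ does not own, and blocks $a,b$ in different holes are joined by $|a||b|$ edges.

\begin{definition}
An \emph{outline decomposition} is a decomposition of $\Gamma$ into cycles, and paths with both ends in $V$, such that
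\begin{enumerate}
\item no cycle or path contains two blocks from the same hole;
\item whenever one of them passes through a block in $W_i$, the two neighbours of that block have different $i$th signs.
\end{enumerate}
\end{definition}

The next proof follows Hilton's argument for outline latin squares \cite{Hilton}.

\begin{lemma}\label{lem:lift}
Every outline decomposition lifts. That is, each occurrence of a block can be replaced by one of its vertices so as to give a decomposition of $G_0$.
\end{lemma}
\begin{proof}
We replace the blocks one at a time. Let $a$ be a block in $W_i$. Each current vertex $y$ is joined to $a$ by $|a|c_y$ edges. Here $c_y=|y|$ if $y$ is a block outside $W_i$, $c_y=1$ if $y$ is a single vertex outside $W_i\cup O_i$, and $c_y=0$ otherwise.

Form a multigraph with an edge $yz$ for each passage $(y,a,z)$ of a cycle or path through $a$. The $i$th signs give a bipartition of it, and $y$ has degree $|a|c_y$. By Theorem~\ref{thm:dw}, its edges can be coloured with the vertices of $a$ so that each colour occurs $c_y$ times at $y$. In each passage, replace $a$ by the colour. Every vertex of $a$ is now joined to $y$ exactly $c_y$ times, and no sign has changed, so the process can continue.
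\end{proof}

Section 2 covers $L$ and the holes by paths, and plans how to close each path into a $k$-cycle. Section 3 uses frequency arrays to complete this plan to an outline decomposition.

\section{Path construction}

Until Theorem~\ref{thm:decomp}, we assume that $G=L\vee K_W$ has even degrees, that $k$ divides $|G|$, that $n$ is large, and that
\begin{equation}\label{eq:tight}
0\le m(w-1)-n\le m.
\end{equation}
Choose $g\in\{100k,100k+1\}$ with $g\equiv w\pmod 2$, and put $\beta=w/(g2^g)$. Asymptotic notation refers to $n\to\infty$ with $k$ fixed, and is uniform over all graphs $L$ and all vertices. A family of numbers is \emph{nearly constant} if any two of them differ by $o(n^2)$.

The holes are covered by a circulant construction.

\begin{lemma}\label{lem:circ}
Suppose that $w_i=|W_i|$ is odd and that $O_i$ is the union of $(w_i-1)/2$ disjoint pairs. Then the edges inside $W_i$ and between $O_i$ and $W_i$ can be decomposed into paths of length $3$, with $w_i$ paths joining the two vertices of each pair.
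\end{lemma}
\begin{proof}
Identify $W_i$ with $\mathbb Z_{w_i}$ and write the pairs as $\{x_d,x_d'\}$ for $1\le d\le(w_i-1)/2$. Take the paths $(x_d,\alpha,\alpha+d,x_d')$ for all $d$ and all $\alpha\in W_i$.
\end{proof}

We call these \emph{circulant paths}. Next we decompose $L$. Paths of odd length are important because they can be closed without using an edge inside $W$.

\begin{lemma}\label{lem:paths}
The graph $L$ has a decomposition into paths of length at most $k-2$ with the following properties:
\begin{enumerate}
\item At least $|L|/(k-2)$ of the paths have odd length.
\item Each vertex is an end of at most $n/(k-2)+O(n^{0.9})$ paths.
\item All but $O(n^{1.9})$ of the paths have length $k-2$.
\item Any two vertices lie together on $O(n^{0.1})$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient $L$ so that the indegree and outdegree of each vertex differ by at most one. Apply Theorem~\ref{thm:dw} to the bipartite graph between tails and heads, with colours $1,\dots,k-2$. A vertex of degree $d$ then has $d/(2k-4)+O(1)$ incoming arcs of each colour, and the same estimate holds for outgoing arcs. Name the colours so that the $m$ odd colours have the $m$ largest classes.

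We build directed paths along which the colours increase by one. Each arc of colour $1$ starts a path. For $c=2,\dots,k-2$ in turn, repeat the following step for as long as possible. Choose a path whose last arc has colour $c-1$ and ends at $x$, and extend it by an unused arc $xz$ of colour $c$. We require that $z$ is not on the path, and that $z$ shares fewer than $n^{0.1}$ current paths with each vertex of the path. When no such step remains, each unused arc of colour $c$ starts a new path. Property 4 follows from this rule.

A vertex lies on at most $n$ paths, so it shares at least $n^{0.1}$ paths with at most $kn^{0.9}$ other vertices. Hence each path is barred from only $O(n^{0.9})$ vertices $z$. When stage $c$ stops, either every path arriving at $x$ in colour $c-1$ has been extended, or only $O(n^{0.9})$ arcs of colour $c$ leaving $x$ are unused. The numbers of unextended paths and unused arcs at $x$ differ by $O(1)$, so both are $O(n^{0.9})$. Every other end at $x$ comes from an outgoing arc of colour $1$ or an incoming arc of colour $k-2$. This proves Properties 2 and 3.

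Finally, subtract the number of arcs of even colour from the number of odd colour. The result is at least the size of a largest colour class, and so at least $|L|/(k-2)$. A path contributes $0$ to this difference if its length is even, and at most $1$ otherwise. This proves Property 1.
\end{proof}

It is convenient to choose the blocks of a cycle before choosing its vertices in $V$. Each block $a$ has two \emph{ports}, $(a,0)$ and $(a,1)$. If $a$ lies in $W_i$, an edge of $\Gamma$ from $y$ to $a$ \emph{enters} at the port $(a,s_i(y))$. A vertex $x\in V$ \emph{fits} the port $(a,e)$ if $x\notin O_i$ and $s_i(x)=e$.

\begin{definition}
A \emph{pattern} is a cycle, or a path with both ends in $V$, in which every vertex other than the ends is a block or a \emph{blank} $*$, and which satisfies the following conditions.
\begin{enumerate}
\item Each blank lies between two blocks, and no two blocks are in the same hole.
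\item Each edge from a blank is assigned a port of its block. All other edges are edges of $\Gamma$, and enter as defined above.
\item The two edges at each block enter at different ports.
\end{enumerate}
The \emph{type} of a blank is the unordered pair of ports assigned to its edges.
\end{definition}

Thus a type is any pair of ports in different holes. A \emph{closing pattern} for a path $P$ is a pattern of length $k-|P|$ which joins the ends of $P$ and avoids the holes that they own. Let $B_x$ be the number of blocks in holes not owned by $x$, so that $B_x$ is $g2^g$ or $(g-1)2^g$.

\begin{lemma}\label{lem:plan}
There exist a layout, a family $\mathcal P$ of paths, a closing pattern for each $P\in\mathcal P$, and numbers $\rho_x\ge\beta/4$ for $x\in V$, with the following properties:
\begin{enumerate}
\item The family $\mathcal P$ consists of the circulant paths of all holes and a decomposition of $L$. At least $|L|/k$ of the paths in $L$ have odd length, and $o(n^2)$ have even length.
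\item The closing pattern of $P$ has one edge between blocks if $|P|$ is even, and none otherwise.
\item Every block has size $\beta+o(n)$, and equally many edges of $\Gamma$ enter at its two ports.
\item If $a$ is a block in a hole not owned by $x$, then the closing patterns use $\beta-\rho_x+o(n)$ edges $xa$.
\item The closing patterns have at most $nw/100$ blanks, and the number of blanks of each type is nearly constant.
\item Put $f_x=\rho_x/(B_x-2^g)$. The sum of $f_x$ over the vertices fitting both ports of a type is nearly constant. Any four ports in distinct holes are all fitted by $\Omega(n)$ common vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $(w-g)/2$ disjoint pairs in $V$. Call each pair, and each unpaired vertex, a \emph{unit}. The units receive independent, uniformly random labels. The label of an unpaired vertex is its sign vector. The label of a pair consists of an index $i\in[g]$, which puts the pair in $O_i$, and a sign vector for its first vertex. The second vertex receives the complementary vector.

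The numbers $w_i=|O_i|+1$ are odd and sum to $w$. We will choose holes of these sizes at the end of the proof. Until then, a block is just a symbol $(i,\sigma)$.

Start with the paths from Lemma~\ref{lem:paths}. A hole is \emph{available} to a path if neither end owns it. If a path has length $k-2$ and its ends have the same $i$th sign for every available $W_i$, split it into paths of lengths $1$, $1$ and $k-4$. This happens with probability at most $2^{2-g}$, and creates only odd paths. Let $\mathcal P$ consist of the resulting paths and the circulant paths. Then Property 1 holds.

For each $P\in\mathcal P$, with ends $x,y$ and length $\ell$, independently choose a closing pattern as follows.
\begin{enumerate}
\item[(a)] If $\ell=k-2$, take $(x,a,y)$. Here $a$ is a uniformly random block from the available holes $W_i$ with $s_i(x)\ne s_i(y)$. Such holes exist by the splitting rule, or because $x$ and $y$ form a pair.
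\item[(b)] If $\ell=k-2h$ with $h\ge2$, take $(x,a_1,*,a_2,\dots,*,a_h,y)$. The blocks are uniformly random, subject to lying in distinct available holes.
\item[(c)] If $\ell=k-2h-1$ with $h\ge1$, take $(x,a_0,a_1,*,\dots,*,a_h,y)$. First choose distinct available holes $W_{i_0},\dots,W_{i_h}$ uniformly. Then choose $a_j$ in $W_{i_j}$ uniformly, subject to $s_{i_0}(a_1)\ne s_{i_0}(x)$ and, if $h=1$, to $s_{i_1}(a_0)\ne s_{i_1}(y)$.
\end{enumerate}
At a block between two blanks, assign the two ports in a random order. All other ports are forced. Property 2 holds by construction.

The distribution of these choices has two kinds of symmetry. We may permute the holes together with the coordinates of the sign vectors. We may also complement coordinate $i$ in all sign vectors, while exchanging the two ports of each block in $W_i$.

Let $\mu_x$ be the expected number of paths in $\mathcal P$ ending at $x$. Counting the original paths, the ends created by splitting, and the circulant paths gives
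\[
\mu_x\le \frac n{k-2}+2^{3-g}n+\frac wg+o(n)\le 0.7w,
\]
since $n=mw+O(1)$ and $m/(k-2)\le2/3$. Put $\rho_x=\beta-\mu_x/B_x$. Then $\rho_x\ge\beta/4$.

To prove Property 4, condition on the label of the unit containing $x$. The symmetries act transitively on the possible labels, so this does not change $\mu_x$. Those fixing the label act transitively on the holes not owned by $x$. Moreover, given its hole, the block next to $x$ in a closing pattern is uniformly distributed. In case (c) with $h=1$, this holds because the sign vector of the other end is uniform; the only exceptions are the $O(n^{0.1})$ paths joining $x$ to its partner. Hence the expected number of edges $xa$ used is $\mu_x/B_x+o(n)$.

Represent the choices of closing patterns by independent seeds. Use one seed for each path from Lemma~\ref{lem:paths}, which also serves its pieces if it is split. Use $w$ seeds for each pair, of which the first $w_i$ serve its circulant paths. Only $O(n)$ seeds affect the number of edges $xa$, and each changes it by $O(1)$. Changing the label of another unit changes it by $O(n^{0.1})$, by Property 4 of Lemma~\ref{lem:paths}. By Theorem~\ref{thm:mcd}, it is within $n^{0.7}$ of its expectation with probability $1-\exp(-\Omega(n^{0.2}))$. A union bound gives Property 4.

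A closing pattern has fewer than $m$ blanks. Those with blanks belong to circulant paths, to pieces of split paths, or to $o(n^2)$ other paths. The expected number of blanks is therefore at most
\[
m\left(\frac{w^2}{2g}+3\cdot2^{2-g}n^2\right)+o(n^2)\le\frac{nw}{200}.
\]
Case (c) contributes $o(n^2)$ blanks. In case (b), the sign vectors of the blocks are uniform and independent of all other choices. Together with the symmetries, this shows that every type has the same expected number of blanks from case (b). Changing a label affects $O(n)$ patterns, and changing one of the $O(n^2)$ seeds affects $O(1)$ patterns. By Theorem~\ref{thm:mcd}, all these counts are within $n^{1.6}$ of their expectations with probability $1-o(1)$. This gives Property 5.

The numbers $f_x=O(n)$ do not depend on the labels. The probability that $x$ fits two given ports in different holes is the same for all types, and the probability that it fits four is bounded below by a positive constant. So Theorem~\ref{thm:mcd} gives Property 6 with probability $1-o(1)$. It also shows that, for every $i$, we have $w_i=w/g+o(n)$ and the two values of $s_i$ occur equally often in $V\setminus O_i$, up to $o(n)$. Fix an outcome with all these properties.

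Finally, divide $W$ into holes of sizes $w_i$, and distribute the sign vectors in each hole as evenly as possible. Exactly $n+w-2w_i+1$ vertices lie outside $W_i\cup O_i$. This number is even, because the vertices of $W$ have even degree $n+w-1$. By changing the $i$th sign of $o(n)$ vertices in $W\setminus W_i$, we can make $s_i$ take each value equally often outside $W_i\cup O_i$. Doing this for each $i$ gives Property 3.
\end{proof}

\section{Frequency arrays}

Fix the objects given by Lemma~\ref{lem:plan}. We now compare the blanks that the vertices of $V$ can fill with the blanks needed to use up the edges between holes.

\begin{definition}
A \emph{frequency array} is a symmetric array of non-negative integers, with rows and columns indexed by ports, whose entry is zero whenever the two ports lie in the same hole. It is \emph{nearly constant} if its other entries are nearly constant.
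\end{definition}

We also regard a frequency array as a multiset of types. In particular, the blanks in a collection of patterns form a frequency array. Its row sum at a port $p$ is the number of edges from blanks that enter at $p$.

If $x\in V$ fits a port $p$, let $r_x(p)$ be the number of edges of $\Gamma$ between $x$ and the block of $p$ that are not used by closing patterns. Then $r_x(p)=\rho_x+o(n)>0$. If $x$ does not fit $p$, put $r_x(p)=0$.

\begin{lemma}\label{lem:supply}
For each $x\in V$ there is a frequency array $F_x$ with row sums $r_x(p)$, whose entry is $f_x+o(n)$ for every type both of whose ports are fitted by $x$.
\end{lemma}
\begin{proof}
The paths in $\mathcal P$ and their closing patterns use an even number of edges at $x$. Since $x$ has even degree in $G$, the sum $\sum_p r_x(p)$ is even.

Each port fitted by $x$ lies in $B_x-2^g$ of the relevant types. Take every such type equally often, and as often as the row sums allow. This is $f_x+o(n)=\Omega(n)$ times, and leaves $o(n)$ copies of ports still to be used. Pair these arbitrarily. If a pair $\{p,p'\}$ lies in a single hole, choose a type $\{q,q'\}$ already taken that avoids this hole, and replace the two by $\{p,q\}$ and $\{p',q'\}$. Only $o(n)$ replacements are needed.
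\end{proof}

Put $F=\sum_{x\in V}F_x$. By Property 6 of Lemma~\ref{lem:plan}, the array $F$ is nearly constant, and it contains every type $\Omega(n^2)$ times.

\begin{lemma}\label{lem:demand}
There is a collection of patterns, each a cycle of length $k$, which together with the closing patterns uses every edge of $\Gamma$ between blocks exactly once. Moreover, the blanks in all these patterns form a nearly constant frequency array $F'$ with the same row sums as $F$.
\end{lemma}
\begin{proof}
Let $Q$ be the number of edges between blocks that are not used by closing patterns. Let $N$ be the size of the multiset $F$ minus the number of blanks in closing patterns. Each $x$ has $\sum_p r_x(p)\ge0.24w$, so $N\ge nw/10$.

The cycles planned for the paths in $\mathcal P$ will leave $Q$ edges inside $W$ and $2N$ edges between $V$ and $W$. Hence $k$ divides $Q+2N$. Since $2(mQ-N)\equiv-(Q+2N)\pmod k$, it also divides $mQ-N$.

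We claim that $mQ-N\ge0$. Before any cycles are removed, the corresponding quantity is $m\binom w2-nw/2$, which is non-negative by \eqref{eq:tight}. The cycle for a circulant path does not change it. The cycle for a path of length $\ell$ in $L$ adds $(k-\ell)/2$ if $\ell$ is odd, and subtracts $\ell/2$ if $\ell$ is even. If $j$ paths in $L$ have odd length, the total change is $(k j-|L|)/2$, which is non-negative by Property 1. This proves the claim.

Write $mQ-N=k(mt_1+t_2)$ with $t_1\ge0$ and $0\le t_2<m$, and put $t_3=Q-kt_1-3t_2$. Then
\[
N=(m-1)t_2+mt_3,
\]
so $t_3=\Omega(n^2)$. We will choose $t_1$, $t_2$ and $t_3$ patterns, respectively, of the following three kinds:
\begin{enumerate}
\item[I.] $k$ blocks and no blanks;
\item[II.] three consecutive edges between blocks, and $m-1$ blanks;
\item[III.] $(a,*,c_1,*,\dots,*,c_{m-1},*,b)$, with one edge $ba$ and $m$ blanks.
\end{enumerate}
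In kind III, we call $c_1,\dots,c_{m-1}$ the \emph{middle} blocks.

Fix $k$ distinct holes for a pattern of kind I. The $k$ conditions on signs concern distinct coordinates. Each relates two blocks at distance two, and these are not adjacent because $k\ge5$. So the sign vectors of two adjacent blocks can be prescribed arbitrarily, and the number of ways to finish is always the same positive number. Thus every two blocks in different holes are adjacent in equally many patterns of kind I.

Choose $t_1$ patterns of kind I, using all possible patterns as evenly as possible. Choose any $t_2$ patterns of kind II. Two blocks in different holes are joined by $\beta^2+o(n^2)$ edges, and the closing patterns use $o(n^2)$ of them. Hence the numbers of remaining edges are nearly constant. They sum to $t_3$, so all are positive.

For a port $p$, let $Q(p)$ be the number of these remaining edges that enter at $p$. Let $R(p)$ be the row sum of $F$ at $p$, minus the number of edges from blanks entering at $p$ in the patterns chosen so far. Both families are nearly constant. The sum $R(p)+Q(p)$ is the number of edges of $\Gamma$ entering at $p$, minus the number of pattern edges entering there. By Property 3 and the definition of a pattern, it is the same at the two ports of a block. We can therefore define
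\[
n_a=R(a,0)-Q(a,1)=R(a,1)-Q(a,0).
\]
These numbers are nearly constant, and their sum is $\frac12(2mt_3-2t_3)=(m-1)t_3$.

It is now enough to cover the remaining edges by patterns of kind III in which each block $a$ is a middle block exactly $n_a$ times. Indeed, these patterns have $n_a+Q(a,1-e)=R(a,e)$ edges from blanks entering at $(a,e)$, which gives the required row sums.

Consider the family of all patterns of kind III. It uses all pairs of blocks in different holes equally often as an edge, and all blocks equally often as middle blocks. It also has equally many blanks of each type. To see the last fact, note that the ports at a middle block can be assigned in either order. The ports at $a$ are determined by a sign of $b$, and those at $b$ by a sign of $a$, and no blank lies between $a$ and $b$.

Take as many copies of this family as the remaining edges and the numbers $n_a$ allow. This gives $\Omega(n^2)$ copies. It leaves $o(n^2)$ edges, and exactly $m-1$ times as many middle blocks. Assign $m-1$ of these blocks arbitrarily to each leftover edge. If one of them lies in the same hole as another block of its intended pattern, exchange it with a middle block of an unaltered pattern that avoids all holes of the intended one. Such a pattern is always available, since only $o(n^2)$ exchanges are needed. Then assign the ports.

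The blanks of the closing patterns form a nearly constant array, the complete copies contribute a constant array, and only $o(n^2)$ blanks have been added or altered. Hence $F'$ is nearly constant.
\end{proof}

It remains to correct the small difference between $F$ and $F'$. For a closed walk $(p_1,\dots,p_{2r})$ of ports, in which consecutive ports lie in different holes, define the signed sum of types
\[
\langle p_1,\dots,p_{2r}\rangle=\{p_1,p_2\}-\{p_2,p_3\}+\dots-\{p_{2r},p_1\}.
\]
A \emph{switch} is a sum $\langle p_1,p_2,p_3,p_4\rangle$ whose ports lie in four distinct holes. Correcting an approximate solution by signed trades is a familiar idea in design theory; see, for example, Wilson \cite{Wilson}.

\begin{lemma}\label{lem:switch}
The arrays $F_x$ can be modified so that their row sums are unchanged and $\sum_{x\in V}F_x=F'$.
\end{lemma}
\begin{proof}
The arrays $F$ and $F'$ are nearly constant and have the same row sums, so their entries differ by $o(n^2)$. Regard the positive and negative parts of $F'-F$ as edges of two colours on the ports. Each port meets equally many edges of each colour. Hence $F'-F$ is a sum of expressions $\langle p_1,\dots,p_{2r}\rangle$ of total length $o(n^2)$.

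For $r\ge2$, choose a port $q$ in a hole containing none of $p_1,p_2,p_3,p_4,p_{2r}$. Then
\[
\langle p_1,\dots,p_{2r}\rangle=\langle p_1,p_2,q,p_{2r}\rangle+\langle q,p_2,p_3,p_4\rangle+\langle q,p_4,\dots,p_{2r}\rangle,
\]
where the last term is zero if $r=2$. By induction, each expression is a sum of $O(r)$ expressions of length four whose first and third ports lie in different holes. Now use $\langle p_1,p_2,p_3,p_4\rangle=\langle p_2,p_1,p_4,p_3\rangle$ and apply the identity once more. This writes each of them as a sum of two switches. So $F'-F$ is a sum of $o(n^2)$ switches.

There are only $O(1)$ different switches. By Property 6, the four ports of each are fitted by $\Omega(n)$ vertices $x$. Distribute its copies evenly among the corresponding arrays $F_x$. The row sums do not change. Each affected entry was $\Omega(n)$ and changes by $o(n)$, so it remains non-negative.
\end{proof}

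We now combine these results. The standing assumptions of Section 2 are no longer in force.

\begin{theorem}\label{thm:decomp}
For each $k=2m+1\ge5$ there is an integer $v_0(k)$ with the following property. Let $L$ be a graph on $n$ vertices and let $|W|=w$, where $n+w\ge v_0(k)$ and $n\le m(w-1)$. If $G=L\vee K_W$ has even degrees and $k$ divides $|G|$, then $G$ has a $k$-cycle decomposition.
\end{theorem}
\begin{proof}
Moving a vertex from $W$ into $L$, together with its edges to $L$, does not change $G$ and decreases $m(w-1)-n$ by $m+1$. So we may assume \eqref{eq:tight}, and then $n$ is large. Apply Lemmas~\ref{lem:plan} and \ref{lem:supply}--\ref{lem:switch}.

For each type, fill the blanks of that type with vertices of $V$, using each $x$ as often as the type occurs in $F_x$. A vertex always fits both ports of a blank that it fills. By the row sums of the arrays $F_x$, every edge of $\Gamma$ is now used exactly once.

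Join each filled closing pattern to its path in $\mathcal P$. Together with the other filled patterns, this gives a collection of closed walks of length $k$. Suppose that a vertex $x$ is repeated in a walk $C$. At least one occurrence fills a blank, and there are $\Omega(n^2)$ blanks of the same type. Every vertex of $V$ occurs only $O(n)$ times in total. So one of these blanks lies in a walk that avoids $x$, and is filled by a vertex outside $C$. Exchange the two fillings. This increases the number of distinct vertices in $C$ and decreases it in no walk. After finitely many exchanges, no walk has a repeated vertex.

The filled patterns now form an outline decomposition, which lifts to a decomposition of $G_0$ by Lemma~\ref{lem:lift}. The cyclic patterns become $k$-cycles. The closing pattern of $P\in\mathcal P$ becomes a path of length $k-|P|$ with the same ends as $P$. It meets $P$ in no other vertex of $V$, and it avoids the hole of $P$ if $P$ is circulant. So their union is a $k$-cycle. The paths in $\mathcal P$ decompose the edges of $G$ outside $G_0$, and therefore these cycles decompose $G$.
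\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge5$ be odd. Every partial $k$-cycle system of order $u$ can be embedded in a $k$-cycle system of order $v$, for each admissible $v$ with
\[
v\ge\max\left\{\frac{k+1}{k-1}\,u+1,\ v_0(k)\right\}.
\]
\end{theorem}
\begin{proof}
Let $L$ be the leave and let $W$ be a set of $w=v-u$ new vertices. Inequality \eqref{eq:bound} is equivalent to $u\le m(w-1)$. The graph $L\vee K_W$ is obtained from $K_v$ by removing $k$-cycles. As $v$ is admissible, its degrees are even and its number of edges is divisible by $k$. Apply Theorem~\ref{thm:decomp}.
\end{proof}

Complete systems show that the bound \eqref{eq:bound} cannot be lowered. Taking $k=5$ proves Conjecture~\ref{conj} for all but finitely many pairs $(u,v)$.

The theorem also gives a counterpart, for cycle systems, of latin squares with disjoint subsquares.

\begin{corollary}
Let $k\ge5$ be odd, and let $h_1,\dots,h_r\ge k$ be admissible. If $v\ge v_0(k)$ is admissible and $v\ge\frac{k+1}{k-1}\sum_{i=1}^rh_i+1$, then there is a $k$-cycle system of order $v$ with vertex-disjoint subsystems of orders $h_1,\dots,h_r$.
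\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to a disjoint union of systems of these orders.
\end{proof}

The value of $v_0(k)$ given by this proof is very large. We expect that the restriction $v\ge v_0(k)$ can be removed.

\end{document}
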